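\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\spn}{span}
\newcommand{\eps}{\varepsilon}

\title{Matroid Partial Covers: Deterministic Dynamic Matroid Density\\ with Polylogarithmic Worst-Case Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of a matroid measures how many independent sets are needed to cover its ground set. We study its approximation under element insertions and deletions, continuing the work of de Vos and Grilnberger and of Arkhipov and Kolmogorov. We give a deterministic $(1+\eps)$-approximation with $O((\eps^{-3}+\eps^{-2}\log\log m)\log^3m)$ worst-case independence queries per update, where $m$ bounds the size of the ground set. Earlier algorithms need the stronger rank oracle. The deterministic ones have a cost that grows polynomially with the density, and the best randomized one makes $O(\eps^{-6}\log^6m)$ queries and assumes an oblivious adversary.

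The same method approximates the fractional packing number deterministically with $O(\eps^{-4}\log^4m)$ worst-case rank queries per update. In the appendix, we obtain deterministic worst-case time bounds for fractional arboricity and for graph density. For graph density, the polynomial dependence on the accuracy drops from $\eps^{-6}$ to $\eps^{-2}$.
\end{abstract}

\section{Introduction}
A forest cover of a graph is a list of forests that together contain all edges. If $k$ forests cover every edge $b$ times, then the fractional arboricity is at most $k/b$. Such a cover survives an edge deletion. An insertion is harder, because making room for one edge may require a search through most of the graph. We show that a small supply of additional forests keeps this search local, and that the same is true in every matroid.

Let $M=(E,\mathcal I)$ be a loopless matroid with rank function $r$. The \emph{span} of $H\subseteq E$ is $\spn(H)=\{e:r(H+e)=r(H)\}$, and a \emph{circuit} is a minimal dependent set. The \emph{density} and the \emph{fractional packing number} of $M$ are
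\begin{equation}
\rho(M):=\max_{\varnothing\ne H\subseteq E}\frac{|H|}{r(H)},
\qquad
\Phi(M):=\min_{H:\;r(E\setminus H)<r(E)}\frac{|H|}{r(E)-r(E\setminus H)}.
\end{equation}
The density of a graphic matroid is the fractional arboricity of the graph.

We work in the dynamic model of de Vos and Grilnberger~\cite{dVG}. The ground set starts empty and never has more than $m$ elements. Each update adds or removes one element and preserves the ranks of all sets that avoid it. A reinserted element counts as new. The algorithm sees only the current matroid, through an oracle, so it cannot ask about deleted elements. A \emph{rank query} returns $r(H)$. An \emph{independence query} only tells whether $r(H)=|H|$.

The first dynamic approximations of $\rho$ and $\Phi$ appear in~\cite{dVG}. Arkhipov and Kolmogorov~\cite{AK} improved the bounds for $\rho$, and theirs are the best we know of. Table~\ref{tab} lists these results, with $\rho_{\max}$ and $\Phi_{\max}$ denoting upper bounds on the two quantities.\footnote{We quote the theorems of the arXiv version of~\cite{dVG}. The abstract of that paper announces a linear dependence on the density.} Both can be as large as $m$.

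\begin{table}[htbp]
\centering\small
\caption{Queries per update for a $(1\pm\eps)$-approximation. Bounds are worst-case unless marked.}\label{tab}
\begin{tabular}{@{}lllll@{}}
\toprule
 & Reference & Algorithm & Oracle & Queries\\
\midrule
$\rho$ & \cite{dVG} & deterministic & rank & $O(\rho_{\max}^2\eps^{-4}\log^3m)$\\
 & \cite{dVG} & randomized, oblivious & rank & $O(\eps^{-8}\log^6m)$\\
 & \cite{AK} & deterministic & rank & $O((\rho_{\max}^2\eps^{-2}+\rho_{\max}\eps^{-4})\log^3m)$\\
 & \cite{AK} & randomized, oblivious & rank & $O(\eps^{-6}\log^6m)$\\
 & Theorem~\ref{th:main} & deterministic & independence & $O((\eps^{-3}+\eps^{-2}\log\log m)\log^3m)$\\
\midrule
$\Phi$ & \cite{dVG} & deterministic & rank & $O(\Phi_{\max}^2\eps^{-4}\log^3m)$\\
 & \cite{dVG} & deterministic & rank & $O(\Phi_{\max}\eps^{-4}\log^3m)$ amortized\\
 & Theorem~\ref{th:packing} & deterministic & rank & $O(\eps^{-4}\log^4m)$\\
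\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

\paragraph*{Dynamic matroid density.}
Theorem~\ref{th:main} removes the dependence on $\rho_{\max}$ without randomization, and it uses only independence queries. Its bound is smaller than the randomized bound of~\cite{AK} by a factor of $\Omega(\eps^{-3}\log^3m/\log\log m)$. It is also smaller than their deterministic bound, unless $\rho_{\max}$ and $1/\eps$ are both $O(\sqrt{\log\log m})$.

We replace greedy base packings by \emph{partial covers}, in which some elements are covered too few times. The main ingredient is a repair procedure that adds a few empty sets and reduces the missing coverage by a constant factor. Its cost is proportional to the missing coverage, up to factors polynomial in $\log m$ and $1/\eps$. If it fails, then some set is dense with a margin large enough to outlast many updates. We run this procedure on $O(\log m)$ time scales.

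\paragraph*{Dynamic packing number.}
Theorem~\ref{th:packing} gives a polylogarithmic bound for $\Phi$. To our knowledge, no such bound was known even with randomization or amortization. The sampling used for density does not carry over to packing~\cite{dVG}.

\paragraph*{Graphs.}
In Appendix~\ref{app:graphs}, we maintain deterministic $(1+\eps)$-approximations of the fractional arboricity and of the density of a multigraph. The worst-case update times are $O((\eps^{-3}+\eps^{-2}\log\log m)\log^4m)$ and $O(\eps^{-2}\log^2m\,\log(\eps^{-1}\log m))$, respectively.

\subsection{Background and related work}

\paragraph*{Dynamic arboricity and density.}
The algorithms of~\cite{dVG,AK} maintain many minimum-weight bases. They extend the work of de Vos and Christiansen~\cite{dVC}, who approximate a fractional arboricity of at most $\alpha_{\max}$ deterministically in $O(\alpha_{\max}\eps^{-4}\log^6m)$ amortized time. For simple graphs they also obtain $O(\eps^{-5}\log^6m)$. Worst-case versions of that approach depend on dynamic minimum spanning trees, where the recent polylogarithmic bound is randomized~\cite{MPY}. Our algorithm needs only dynamic trees.

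For the density of an $n$-vertex graph, Sawlani and Wang~\cite{SW} achieve worst-case update time $O(\eps^{-6}\log^4n)$. The improved bounds of~\cite{CQ,CCH} still contain the factor $\eps^{-6}\log^3n$. Known amortized bounds include $O(\eps^{-4}\log^2n)$~\cite{CQ} and $O(\eps^{-5}\log n)$~\cite{DDGW}. For $m=n^{O(1)}$, we improve the worst-case bounds in both parameters and the amortized bounds in $\eps$. We use polynomial space and report only the value, whereas several of these algorithms also maintain an explicit orientation.

\paragraph*{Push-relabel and auctions.}
Our repair procedure is a variant of the matroid push-relabel method of Frank and Mikl\'os~\cite{FM}. The closest static algorithm is due to Quanrud~\cite{Q}. He truncates the labels to obtain approximations, and keeps the spans of the bases nested so that a suitable base can be found by binary search. We use both ideas. Our input cover has no nested structure, so we search a separate chain of sets, which must also tolerate deletions during the run. Finding an exchange by binary search comes from~\cite{CLSSW,Ng}. The packing procedure is an auction, related to the auctions for matroid intersection in~\cite{BT,HK}.

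\paragraph*{Rebuilding on several time scales.}
Gupta and Peng~\cite{GP} exploit the fact that a large solution stays useful for many updates. Nested batches of updates give worst-case bounds in expander pruning~\cite{NSW}, and push-relabel is a standard way to compute flows locally~\cite{HRW}. Granting a little new capacity on each of logarithmically many scales is an idea used for pruning by Meierhans, Probst Gutenberg and Saranurak~\cite{MPS}, building on~\cite{CMPS}. Our empty sets play the role of their new sink capacity.

\section{Matroid density}\label{sec:density}
Throughout the paper, $m\ge4$ and $\eps\in(0,1/2]$. We may assume $\eps\ge m^{-5}$. Indeed, each quantity that we estimate is a fraction of value at most $m$ and denominator at most $2m$, so accuracy $m^{-5}$ determines it exactly. Set $\eta=\eps/20$. Let $L$ be the least positive integer with $2^L\ge4mL/\eta$, and let $b$ be the least power of two with $b\ge2L/\eta$. Then
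\begin{equation}
L=O(\log m),\qquad b=\Theta(L/\eta),\qquad bm\le2^L .
\end{equation}

A \emph{partial cover of size $k$} is a list $I_1,\dots,I_k$ of independent sets in which every element occurs at most $b$ times. Its \emph{deficit} is $b|E|-\sum_i|I_i|$. Inserting an element raises the deficit by $b$. Deleting an element from $E$ and from all the sets does not raise it. If the deficit is at most one, then $b|H|\le k\,r(H)+1$ for every $H$, and hence
\begin{equation}\label{eq:upper}
\rho(M)\le(k+1)/b .
\end{equation}

\subsection{Repairing a partial cover}\label{sec:repair}
The repair procedure receives an integer $X\ge1$, a parameter $z\in\{1,L\}$, and a partial cover of size $k\ge L/\eta$ and deficit at most $3X$. Define
\begin{equation}\label{eq:params}
q=\Big\lceil\frac{\eta k}{z}\Big\rceil,\qquad
h=\Big\lceil\frac{\ln(26z)}{\eta}\Big\rceil,\qquad
Q=\Big\lceil\frac{16zb}{L\eta^2}\Big\rceil,\qquad
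N=3X(h+2)+\frac{16zX}{L\eta^2}.
\end{equation}
Split $\{1,\dots,k\}$ into $p=\lceil k/L\rceil$ \emph{blocks} of at most $L$ indices. Note that $q\le2\eta k/z$ and $p\le2k/L$.

The procedure keeps auxiliary independent sets $W_1,\dots,W_{q+hp}$, all initially empty. The first $q$ positions have \emph{level} $0$, and their sets are called \emph{spare sets}. They are followed by $p$ positions of level $1$, one for each block, then $p$ positions of level $2$, and so on up to level $h$. The sets at these positions are \emph{witness sets}. We add two sentinels: $W_0$ is deemed to span every element, and $W_{q+hp+1}$, of level $h+1$, to span none.

Every element has a \emph{label} $\lambda(e)$, initially $0$, and we write $S_j=\{e:\lambda(e)\ge j\}$. An element that occurs in $b-x$ sets of the cover starts with $x$ \emph{tokens}. Tokens are processed one at a time. While the current token is at $e$, we perform the following \emph{step}.
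\begin{enumerate}
\item By binary search, find a position $c$ with $e\in\spn(W_{c-1})$ and $e\notin\spn(W_c)$. Because of the sentinels, this needs no monotonicity. Let $j$ be the level of $c$, and set $\lambda(e):=\max\{\lambda(e),j\}$.
\item Apply the first rule that fits.
\begin{enumerate}
\item[(a)] If $j=0$, add $e$ to $W_c$. The token is finished.
\item[(b)] If $j=h+1$, or if $e$ belongs to $Q$ witness sets, \emph{abandon} the token at $e$.
\item[(c)] If $e\in\spn(I_i\cap S_j)$ for all $i$ in the block of $c$, add $e$ to $W_c$. The token stays at $e$.
\item[(d)] Otherwise, take $i$ in that block with $e\notin\spn(I_i\cap S_j)$, and add $e$ to $I_i$. If $I_i$ stays independent, the token is finished. If not, remove an element $f$ of minimum label from the unique circuit in $I_i$, and move the token to $f$. We call this an \emph{exchange}.
\end{enumerate}
\end{enumerate}
In rule (d), we have $e\notin I_i$ beforehand, since $e\in S_j$. The circuit is not contained in $S_j$, so an exchange satisfies $\lambda(f)<j\le\lambda(e)$.

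Updates may arrive between steps. Insertions are ignored. A deleted element is removed from all sets, and its tokens disappear. The run is stopped if it needs more than $N$ steps. It \emph{succeeds} if all tokens are processed and the partial cover $I_1,\dots,I_k,W_1,\dots,W_q$ has deficit at most $X$ on the surviving elements. Otherwise it \emph{fails}.

The witness sets record span tests that have already been made, so that a token does not have to inspect all $k$ sets. The quota $Q$ limits how much of this record one deletion can destroy.

\begin{theorem}\label{th:repair}
Suppose that $k=O(bm)$ and that at most $X/(8b)$ elements are deleted during the run. The repair procedure makes $O(X(\eta^{-1}L\log(2z)+z\eta^{-2}))$ independence queries. If it fails, then the matroid on which it started has a set $S$ with
\begin{equation}\label{eq:dense}
b|S|>(1-\eta)\,k\,r(S)+X/8 .
\end{equation}
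\end{theorem}
The proof is given in Appendix~\ref{app:repair}.

\subsection{Dynamic matroid density}\label{sec:dynamic}

\begin{theorem}\label{th:main}
For $\eps\in(0,1/2]$ and a fully dynamic loopless matroid $M$ with at most $m$ elements, a deterministic algorithm maintains a value $\hat\rho$ with $\rho(M)\le\hat\rho\le(1+\eps)\rho(M)$ using
\begin{equation}
O\big((\eps^{-3}+\eps^{-2}\log\log m)\log^3m\big)
\end{equation}
independence queries per update in the worst case.
\end{theorem}
For the empty matroid we return $0$. The rest of this section proves the theorem.

\paragraph*{Scheduling the work.}
Let $M_t$ be the matroid at time $t$, that is, after $t$ updates. There are \emph{scales} $s=0,\dots,L$, with periods $w_s=\lfloor2^s/(32b)\rfloor$. A \emph{job} of scale $s$ starts at every positive time $t$ divisible by $\max\{w_s,1\}$. Its \emph{snapshot} is $M_t$, and it ignores elements inserted later. For $s<L$, its input is the output of its \emph{parent}, the most recently finished job of scale $s+1$. The job's steps are spread evenly over the next $w_s$ updates, or performed at once if $w_s=0$. At each time, we serve the scales in decreasing order. Every scale also has an initial job, which starts and finishes at time $0$. Initial jobs and jobs of scale $L$ have no parent.

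Since $w_0=0$, a job of scale $0$ starts and finishes at every time $t$. This job and its ancestors form the \emph{lineage} of $t$.

\begin{observation}\label{obs}
Consider a job of scale $s$, and let $X=2^s$.
\begin{enumerate}
\item[(i)] It starts at most $X/(8b)$ updates after its parent starts, and runs for at most $X/(8b)$ updates.
\item[(ii)] If it is in the lineage of $t$, then it starts at most $4w_s\le X/(8b)$ updates before $t$.
\end{enumerate}
If for each $s$ all jobs of scale $s$ cost at most $2^sT$, then each update costs $O(bLT)$.
\end{observation}
\begin{proof}
The most recently finished job of scale $u$ started at most $2w_u$ updates ago. This gives (i). It also gives (ii), because $2(w_0+\dots+w_s)\le4w_s$. Finally, $2^s/\max\{w_s,1\}\le32b$ on each scale.
\end{proof}

\paragraph*{The jobs.}
A job of scale $s$ outputs a number $\kappa$ and a partial cover of its surviving snapshot elements with deficit at most $X=2^s$. A job without a parent outputs $\kappa=b/2$ and $b/2$ empty sets. This is valid because its snapshot is empty or $X=2^L\ge bm$.

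Any other job takes the cover of its parent, of some size $k$, and removes the deleted elements. By Observation~\ref{obs}(i), the deficit on its own snapshot is at most $2X+X/8\le3X$. The job runs the repair procedure with $z=L$. If this succeeds, it outputs the repaired cover and the parent's $\kappa$.

Otherwise, the job searches for a larger size. Fix the grid that starts at $b/2$, follows the map $x\mapsto\lceil(1+\eta)x\rceil$, and ends at its first value that is at least $2bm$. No set satisfies~\eqref{eq:dense} when the size is at least $2bm$, so a repair of such a size cannot fail. In particular, $k<2bm$. Let $k_0=k$, and let $k_1<k_2<\cdots$ be the grid values above $k$. We call the failed run \emph{trial} $0$. For $i\ge1$, trial $i$ pads the input cover with empty sets to size $k_i$ and repairs it with $z=1$. The last trial succeeds. Thus, a binary search with $O(\log(L/\eta))$ trials finds an index $i$ such that trial $i$ failed and trial $i+1$ succeeded. The job outputs $\kappa=k_i$ and the cover produced by trial $i+1$. Since $k_{i+1}\le(1+2\eta)k_i$, this cover has size at most $(1+2\eta)^2\kappa$.

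A successful repair with $z=L$ multiplies the size by at most $1+2\eta/L$. By induction from the top scale, every output of scale $s$ has a size $k$ with
\begin{equation}\label{eq:size}
\kappa\le k\le(1+2\eta)^2(1+2\eta/L)^{L-s}\kappa\le e^{6\eta}\kappa,
\qquad\text{where } b/2\le\kappa<2bm .
\end{equation}
Hence all runs have size between $L/\eta$ and $O(bm)$, as Theorem~\ref{th:repair} requires.

\paragraph*{The estimate.}
At time $t$, let $k$ and $\kappa$ come from the job of scale $0$, and return $\hat\rho=(k+1)/b$. That job has snapshot $M_t$ and deficit at most one, so $\rho(M_t)\le\hat\rho$ by~\eqref{eq:upper}.

We claim that $\rho(M_t)\ge(1-\eta)\kappa/b$. This is clear if $\kappa=b/2$. Otherwise, a repair of size $\kappa$ failed in some job in the lineage of $t$, say of scale $s$. By Theorem~\ref{th:repair}, the snapshot of this job has a set $S$ with $b|S|>(1-\eta)\kappa\,r(S)+2^s/8$. By Observation~\ref{obs}(ii), at most $2^s/(8b)$ elements of $S$ are deleted by time $t$. The remaining set $S'$ satisfies $b|S'|>(1-\eta)\kappa\,r(S')$. It is therefore nonempty, and the claim follows. Together with~\eqref{eq:size} and $k\ge1/\eta$, this gives
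\begin{equation}
\hat\rho\le(1+\eta)e^{6\eta}\,\frac\kappa b\le\frac{e^{7\eta}}{1-\eta}\,\rho(M_t)\le(1+\eps)\rho(M_t).
\end{equation}

\paragraph*{The number of queries.}
Trial $0$ makes $O(XL(\eta^{-2}+\eta^{-1}\log L))$ queries. The other trials make $O(X(L\eta^{-1}+\eta^{-2})\log(L/\eta))$ queries in total. This is within the same bound, since $\log_2(L/\eta)$ is at most $L$ and at most $\log_2L+\eta^{-1}$. By Observation~\ref{obs}, an update makes
\begin{equation}
O\big(bL^2(\eta^{-2}+\eta^{-1}\log L)\big)=O\big(L^3(\eta^{-3}+\eta^{-2}\log L)\big)
\end{equation}
queries. This completes the proof of Theorem~\ref{th:main}.

\section{Matroid packing number}\label{sec:packing}

\begin{theorem}\label{th:packing}
For $\eps\in(0,1/2]$ and a fully dynamic loopless matroid $M$ with at most $m$ elements, a deterministic algorithm maintains a $(1\pm\eps)$-approximation of $\Phi(M)$, whenever $M$ is nonempty, using $O(\eps^{-4}\log^4m)$ rank queries per update in the worst case.
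\end{theorem}

We reverse the roles in the repair procedure. A token now marks a set that is too small, and we create slack by dissolving a few sets.

\paragraph*{Testing one threshold.}
Fix $\phi\in[1,m]$. In this section and in Appendix~\ref{app:packing}, $b$ is the least power of two with $b\ge\max\{1,2L/(\eta\phi)\}$. We still have $bm\le2^L$. Replace each element by $b$ parallel \emph{copies}, and put
\begin{equation}
k_L=\lfloor(1-\eta)b\phi\rfloor,\qquad q=\lceil\eta k_L/L\rceil,\qquad k_s=k_L-(L-s)q,\qquad h=\lceil\eta^{-1}\ln(26L)\rceil .
\end{equation}
Then $k_L\ge(1-2\eta)b\phi\ge L/\eta$. It follows that $q\le2\eta k_L/L$ and $k_0\ge(1-4\eta)b\phi$.

We use the schedule of Section~\ref{sec:dynamic} with this $b$. A job of scale $s$ outputs $k_s$ disjoint independent sets of copies. These are empty if the job has no parent. Otherwise, the job removes deleted copies from its input, keeps $k=k_s$ sets $I_1,\dots,I_k$, and dissolves the other $q$. Copies in the kept sets get \emph{price} $1$, and all other copies of the snapshot get price $0$. Each kept set has a \emph{target} $\tau_i$, initially $|I_i|$.

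Whenever no token is active, the job increments a smallest target $\tau_i$ and places a token at $i$. A step with the token at $i$ looks for a cheapest copy $e\notin\spn(I_i)$.
\begin{itemize}
\item If there is no such copy of price at most $h$, the token is abandoned at $i$.
\item Otherwise, $e$ joins $I_i$ and its price rises by one. If $e$ was in another kept set $I_{i'}$, it leaves that set and the token moves to $i'$. If not, the token is finished.
\end{itemize}
Deleted copies are removed between steps. The job stops after $\lceil8L2^s/\eta^2\rceil$ steps. We say that $\phi$ \emph{passes} at time $t$ if all $k_0$ sets output on scale $0$ are bases. One rank query checks this.

\begin{lemma}\label{lem:pass}
If $\Phi(M_t)\ge\phi$, then $\phi$ passes at time $t$.
\end{lemma}
We prove the lemma in Appendix~\ref{app:packing}.

\begin{proof}[Proof of Theorem~\ref{th:packing}]
If $\phi$ passes, then each of $k_0$ disjoint bases contains at least $r(E)-r(E\setminus H)$ copies of elements of $H$, for every $H\subseteq E$. Hence $\Phi\ge k_0/b\ge(1-4\eta)\phi$. Run the test for all thresholds $\phi=(1+\eta)^i\in[1,m]$, and return the largest one that passes. Since $1\le\Phi\le m$, Lemma~\ref{lem:pass} shows that the answer lies between $\Phi/(1+\eta)$ and $\Phi/(1-4\eta)$.

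To perform a step, sort the copies by price and find the shortest prefix $P$ with $r(I_i\cup P)>|I_i|$. Binary search does this with $O(L)$ rank queries. By Observation~\ref{obs}, one threshold costs $O(bL^3/\eta^2)$ queries per update. As $b\le1+4L/(\eta\phi)$, the values of $b$ sum to $O(L/\eta^2)$ over all thresholds. The total is $O(L^4/\eta^4)$.
\end{proof}

\paragraph*{AI disclosure.}
The results and the text of this paper were produced by an AI model, Claude. The proofs have not been independently refereed.

\appendix

\section{Analysis of the repair procedure}\label{app:repair}
All our analyses rest on the following estimate.

\begin{lemma}\label{lem:decay}
Let $z\ge1$, $X>0$, $h=\lceil\eta^{-1}\ln(26z)\rceil$ and $U=4zX/\eta^2$. Suppose that nonnegative numbers $A,a_1,\dots,a_{h+1}$ satisfy
\begin{equation}\label{eq:rec}
a_1\le3zX/\eta
\qquad\text{and}\qquad
a_{j+1}\le(1-\eta)a_j+X/8-A\quad\text{for }1\le j\le h .
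\end{equation}
Then $A<X/4$ and $\sum_{j=1}^h(a_j+X/8)\le U$.
\end{lemma}
\begin{proof}
If $A\ge X/4$, then $a_{j+1}+\frac X{8\eta}\le(1-\eta)\big(a_j+\frac X{8\eta}\big)$. Iterating gives the contradiction
\[
\frac X{8\eta}\le e^{-\eta h}(24z+1)\frac X{8\eta}\le\frac{24z+1}{26z}\cdot\frac X{8\eta}.
\]
Next, summing the recurrence gives $\eta\sum_{j=1}^ha_j\le a_1+hX/8$. Since $h\le5z/\eta$, we obtain $\sum_{j=1}^h(a_j+X/8)\le(3+\frac58+\frac58\eta)zX/\eta^2\le U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:repair}]
For an independent set $I$, one independence query decides whether $e\in\spn(I)$. The search for $c$ and the tests in one block therefore take $O(L)$ queries. To find $f$, order the old set $I_i$ by nonincreasing label and search for the shortest prefix that spans $e$. This prefix contains the rest of the circuit and ends in an element of it, so its last element can serve as $f$. Thus a step takes $O(L)$ queries, all on surviving elements. The total $O(NL)$ is the claimed bound.

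Let $M=(E,\mathcal I)$ be the matroid at the start of the run. From now on, ranks and spans are taken in $M$. We assume that
\begin{equation}\label{eq:sparse}
b|S|\le(1-\eta)\,k\,r(S)+X/8\qquad\text{for all }S\subseteq E,
\end{equation}
and show that the run succeeds. In the analysis, a deleted element keeps its last label and stays in the sets $S_j$. Let $\widehat I_i$ consist of $I_i$ and the elements that belonged to $I_i$ when they were deleted from the matroid. Define $\widehat W_c$ in the same way. Let $A$ count the tokens abandoned so far with $j=h+1$, including those at elements deleted later. The bounds below hold after every step.

\begin{claim}\label{cl:span}
For $0\le j\le h$ and every position $c$ of level $j$, we have $S_{j+1}\subseteq\spn(\widehat W_c)$. For $1\le j\le h$ and every $i$, we have $S_{j+1}\subseteq\spn(\widehat I_i\cap S_j)$.
\end{claim}
\begin{proof}
The sets $\widehat W_c$ only grow, and an element enters $W_c$ only if $W_{c-1}$ spans it. Hence $\spn(\widehat W_1)\supseteq\spn(\widehat W_2)\supseteq\cdots$. When an element enters $S_{j+1}$, it is spanned by $W_{c'-1}$ for a position $c'$ of level at least $j+1$. Since $c'-1\ge c$, the first statement follows.

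The set $\spn(\widehat I_i\cap S_j)$ never shrinks either. Only an exchange removes an element $f$ from $\widehat I_i$. If $f\in S_j$, then the whole circuit lies in $S_j$ by the choice of $f$, and its other elements still span $f$. Now let $c$ be the position of level $j$ whose block contains $i$. The test in rule (c) gives $\widehat W_c\subseteq\spn(\widehat I_i\cap S_j)$. So the second statement follows from the first.
\end{proof}

Put $a_j=k\,r(S_j)$. Every addition to a spare set finishes a token. By Claim~\ref{cl:span}, this gives $q\,r(S_1)\le\sum_{c=1}^q|\widehat W_c|\le3X$, and so $a_1\le3zX/\eta$.

For each element, the number of sets $\widehat I_i$ containing it plus the number of tokens abandoned at it is at most $b$. The tokens counted by $A$ were abandoned at elements of $S_{h+1}$. Thus, for $1\le j\le h$, Claim~\ref{cl:span} and~\eqref{eq:sparse} yield
\begin{equation}
a_{j+1}\le\sum_{i=1}^k|\widehat I_i\cap S_j|\le b|S_j|-A\le(1-\eta)a_j+X/8-A .
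\end{equation}
Lemma~\ref{lem:decay} applies. Using~\eqref{eq:sparse} once more, we conclude that
\begin{equation}\label{eq:sums}
A<\frac X4,\qquad\sum_{j=1}^hr(S_j)\le\frac Uk,\qquad
\sum_e\lambda(e)=\sum_{j=1}^{h+1}|S_j|\le2\sum_{j=1}^h|S_j|\le\frac{2U}b .
\end{equation}

\emph{Counting steps.} A witness set of level $j$ is an independent subset of $S_j$. Hence the current witness sets have total size at most
\begin{equation}\label{eq:witness}
p\sum_{j=1}^hr(S_j)\le\frac{2U}L=\frac{8zX}{L\eta^2}.
\end{equation}
Deletions have removed at most $QX/(8b)\le4zX/(L\eta^2)$ further entries from them. Rule (c) is therefore applied at most $12zX/(L\eta^2)$ times.

Now follow the label of the element that holds the current token. It starts at most at $h+1$, falls in every exchange, and rises only when that element is relabeled. By~\eqref{eq:sums} and $b\ge2L/\eta$, the number of exchanges is at most
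\[
3X(h+1)+2U/b\le3X(h+1)+4zX/(L\eta).
\]
Every other step finishes or abandons a token, which happens at most $3X$ times. These three counts sum to at most $N$, so all tokens are processed within the limit.

\emph{The final deficit.} The deficit equals the number of abandoned tokens at surviving elements. Fewer than $X/4$ were abandoned with $j=h+1$. The others lie at elements that belong to $Q$ witness sets. By~\eqref{eq:witness} and the choice of $Q$, at most $X/(2b)$ surviving elements have this property, and each holds at most $b$ tokens. The deficit is thus below $X/4+X/2$, and the run succeeds.
\end{proof}

\section{Proof of the packing test}\label{app:packing}
We prove Lemma~\ref{lem:pass}. Fix a time $t$ with $\Phi(M_t)\ge\phi$. Let $E'$ be the set of copies at time $t$, and let $R=r(E')$. For $T\subseteq E'$, at least $\phi(R-r(T))$ elements have no copy in $T$. Hence
\begin{equation}\label{eq:strong}
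b\phi\,(R-r(T))\le|E'\setminus T| .
\end{equation}
The \emph{shortfall} of a family of independent sets $I$ is the sum of the nonnegative numbers $R-|I\cap E'|$. We show that the job of scale $s$ in the lineage of $t$ outputs a family with shortfall less than $X=2^s$. For $s=0$ this says that all its sets are bases, which is the lemma.

The proof is by induction along the lineage. For a job without a parent, we have $|E'|\le X$, either because $s=L$ or by Observation~\ref{obs}(ii). By~\eqref{eq:strong} with $T=\varnothing$, its shortfall is $k_sR\le(1-\eta)|E'|<X$.

Now consider a job whose input has shortfall less than $2X$. Let $E$ be the set of copies in its snapshot. By Observation~\ref{obs}(ii),
\begin{equation}\label{eq:diff}
|E\setminus E'|+|E'\setminus E|\le X/8 .
\end{equation}
The copies in $E\cap E'$ survive throughout the job. Write $x_+=\max\{x,0\}$. The \emph{first phase} of the job consists of processing the tokens that raise a target to a value at most $R$. These tokens come first, and their number $n_1$ is at most the initial shortfall of the kept sets. Since $|I_i\cap E'|\le R$ and the sets are disjoint, during this phase we have
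\begin{equation}\label{eq:targets}
\textstyle\sum_i(\tau_i-R)_+\le|E\setminus E'| .
\end{equation}

Let $P_j$ be the set of surviving copies of $E$ with price at most $j$. This set only shrinks. Let $a_j$ be the number of surviving copies with price greater than $j$. Let $A_i$ be the number of tokens abandoned at $i$, and put $A=\sum_iA_i$. We always have $|I_i|+A_i\le\tau_i$.

\begin{claim}\label{cl:auction}
For $0\le j\le h$ and every $i$, we have $|I_i\setminus P_{j+1}|+A_i\le(\tau_i-r(P_j))_+$.
\end{claim}
\begin{proof}
We first check that $J=I_i\setminus P_{j+1}$ satisfies $r(J\cup P_j)=|J|+r(P_j)$. Initially $J$ is empty. By submodularity, the equality is preserved when $J$ or $P_j$ shrinks. A copy $e$ enters $J$ only when it is taken at a price greater than $j$. At that moment $I_i$ spans $P_j\cup J$ but not $e$, so the equality is preserved again.

The right-hand side of the claim never decreases. The left-hand side starts at zero, and it grows only when a copy enters $J$ or a token is abandoned at $i$. Directly after either event, $I_i$ spans $P_j$. Therefore $|J|+r(P_j)\le|I_i|\le\tau_i-A_i$.
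\end{proof}

Consider any moment of the first phase, and let $d_j=R-r(P_j\cap E')\ge0$. All copies of positive price lie in kept sets. Summing Claim~\ref{cl:auction} over $i$ and using~\eqref{eq:targets} gives
\begin{equation}\label{eq:packrec}
a_{j+1}+A\le k\,d_j+|E\setminus E'|\qquad(0\le j\le h).
\end{equation}
By~\eqref{eq:strong}, we also have $b\phi\,d_j\le a_j+|E'\setminus E|$. Since $k\le(1-\eta)b\phi$, these inequalities and~\eqref{eq:diff} imply the recurrence in~\eqref{eq:rec}.

To bound $a_1$, note that each of the $q$ dissolved sets $J$ satisfies $d_0\le R-|J\cap E'\cap P_0|$. Initially $J\subseteq P_0$, and a copy in $E'$ leaves $P_0$ only when a token is finished. Hence $q\,d_0$ is at most $n_1$ plus the shortfall of the dissolved sets, which is less than $2X$. Now~\eqref{eq:packrec} gives $a_1\le2Xk/q+X/8\le3LX/\eta$. So Lemma~\ref{lem:decay} applies with $z=L$.

A step that does not end a token raises a price that was already positive. Prices never exceed $h+1$. Thus surviving copies account for $\sum_{j=1}^ha_j$ such steps, and deleted copies for at most $hX/8$. The first phase therefore takes at most $n_1+U<2U=8LX/\eta^2$ steps, so the job completes it.

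At the end of this phase, all targets are at least $R$ and $A<X/4$. So $\sum_i|I_i|$ exceeds $kR-X/4$ minus the number of copies deleted so far. No later step decreases this sum. Every copy of $E\setminus E'$ is lost at most once, either through a deletion during the job or when we intersect the output with $E'$. The shortfall of the output is therefore less than $X/4+X/8<X$. This completes the induction. \qed

\section{Graphs: fractional arboricity and densest subgraph density}\label{app:graphs}
Let $G=(V,E)$ be a fully dynamic loopless multigraph with at most $m$ edges and $m^{O(1)}$ vertices, initially without edges. Its density is $\rho(G)=\max_{\varnothing\ne S\subseteq V}|E(S)|/|S|$. We use a word RAM with $\Theta(\log m)$-bit words, and allow space and preprocessing time polynomial in $m$.

\begin{theorem}\label{th:graphs}
For $\eps\in(0,1/2]$, there are deterministic data structures that maintain $(1+\eps)$-approximations of
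\begin{enumerate}
\item[(i)] the fractional arboricity of $G$, in worst-case update time $O((\eps^{-3}+\eps^{-2}\log\log m)\log^4m)$;
\item[(ii)] the density of $G$, in worst-case update time $O(\eps^{-2}\log^2m\,\log(\eps^{-1}\log m))$.
\end{enumerate}
\end{theorem}

We use the parameters and jobs of Section~\ref{sec:density}. Since the graph is explicit, a job can work on its snapshot and ignore later deletions too. It first replays the at most $X/(8b)$ updates that separate its parent's snapshot from its own. The stored state includes a list of the edges with missing coverage. A job of scale $L$ builds this list in $O(m)$ time from a private copy of the edge set. After each trial we undo its writes, and at the end we repeat the chosen successful trial.

\paragraph*{Sharing memory between jobs.}
A job has to modify its parent's state without copying or destroying it. We achieve this with constant overhead. Each job writes into an array of its own, called its \emph{slot}, and logs the addresses it writes. As in Observation~\ref{obs}(ii), all descendants of a job of scale $s$ finish within $4w_s$ updates of its start. We then use the log to erase its slot during the next $w_s$ updates, or at once if $w_s=0$. So $O(1)$ slots per scale suffice.

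For every address, keep a bit mask of the slots that have written to it, with the bits ordered by scale. Every job keeps a mask of its own slot and those of its ancestors. To read an address, the job intersects the two masks and uses the slot of lowest scale. It reads zero if the intersection is empty. The masks have $O(\log m)$ bits, so table lookup makes reads and writes take constant time.

\begin{proof}[Proof of Theorem~\ref{th:graphs}(i)]
Top trees~\cite{AHLT} maintain a weighted forest under links and cuts, and answer connectivity and path-minimum queries, in deterministic logarithmic worst-case time per operation. Store every set $I_i$ and $W_c$ in this way, creating vertices on demand. In $I_i$, the weight of an edge is its label. Each edge also lists the at most $b$ forests of the cover that contain it, so replaying an update takes $O(b\log m)$ time.

A path-minimum query decides whether $e\in\spn(I_i\cap S_j)$ and finds $f$. Thus a step needs $O(L)$ tree operations, apart from relabeling. A change of label needs $O(b)$ operations. Under~\eqref{eq:sparse} there are at most $2U/b$ such changes by~\eqref{eq:sums}, so we may declare failure when this number is exceeded. Relabeling, and resetting the labels at the end, then take $O(U)=O(NL)$ operations. The time is therefore $O(\log m)$ times the query bound of Theorem~\ref{th:main}.
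\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graphs}(ii)]
Give each edge $b$ units. A partial cover of size $k$ now assigns some of the units to endpoints of their edges, so that every vertex has load at most $k$. We store two counters per edge. The deficit is the number of unassigned units.

To repair the cover, take $q$ and $h$ from~\eqref{eq:params} and give all vertices label $0$. Process the at most $3X$ unassigned units in turn. Assign the current unit to an endpoint of smaller label. Then, as long as some vertex $v$ has load $k+q+1$, apply the first rule that fits.
\begin{itemize}
\item If $\lambda(v)=h+1$, remove a unit from $v$ and abandon it.
\item If $v$ holds a unit of an edge $vu$ with $\lambda(u)<\lambda(v)$, shift that unit to $u$.
\item Otherwise, increase $\lambda(v)$ by one.
\end{itemize}
We show that the run takes $O(hX)$ time and leaves a deficit below $X$, provided that
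\begin{equation}\label{eq:gsparse}
b|E(S)|\le(1-\eta)k|S|+X/8\qquad\text{for all }S\subseteq V .
\end{equation}

Let $V_j=\{v:\lambda(v)\ge j\}$ and $a_j=k|V_j|$, and let $A$ count the abandoned units. No load falls below its initial value, and each vertex of $V_1$ has load at least $k+q$. Hence $q|V_1|\le3X$ and $a_1\le3zX/\eta$. The rules ensure that $\lambda(u)\ge\lambda(v)-1$ whenever $v$ holds a unit of $vu$. So for $1\le j\le h$, the units held by $V_{j+1}$ and the abandoned units all belong to edges of $E(V_j)$. This gives
\begin{equation}
a_{j+1}+A\le b|E(V_j)|\le(1-\eta)a_j+X/8 .
\end{equation}
By Lemma~\ref{lem:decay}, the final deficit $A$ is less than $X/4$. The lemma also bounds the number of relabelings by $2U/k=O(X/\eta)$. As for exchanges in Appendix~\ref{app:repair}, the number of shifts exceeds this by at most $3X(h+1)$.

To find shifts, each vertex keeps a list of the edges whose units it holds. It scans this list with a pointer that is reset at each relabeling. A skipped or newly added edge cannot be used before the next relabeling, so new edges are placed in the part already scanned. No scan is needed at label $0$. An edge skipped at label $j\ge1$ lies in $E(V_j)$. The number of skips is thus at most $2\sum_{j=1}^h|E(V_j)|\le2U/b=O(X/\eta)$. Including the final reset of labels, the run takes $O(hX)$ time.

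We declare failure if this time bound is exceeded or the deficit ends above $X$. A failure implies that~\eqref{eq:gsparse} is violated, which takes the place of~\eqref{eq:dense}. The argument of Section~\ref{sec:dynamic} now applies with $|E(S)|$ and $|S|$ in place of $|S|$ and $r(S)$. The starting value $\kappa=b/2$ remains valid, because a graph with an edge has density at least $1/2$. Trial $0$ takes $O(X\eta^{-1}\log L)$ time, and each of the other $O(\log(L/\eta))$ trials takes $O(X/\eta)$ time. By Observation~\ref{obs}, the update time is
\[
O\big(bL\eta^{-1}\log(L/\eta)\big)=O\big(\eps^{-2}\log^2m\,\log(\eps^{-1}\log m)\big).\qedhere
\]
\end{proof}

\end{document}
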